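\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={155mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathfrak D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\e}{\mathrm e}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal real varieties without maximal ample hypersurfaces}
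\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harnack proved that the real projective plane contains maximal curves of every degree. We show that this can fail for every polarization of a variety that is itself maximal and rational. In each dimension $n\geq3$ we construct such a variety in which no smooth ample hypersurface attains the Smith--Thom bound, nor does any smooth positive-dimensional complete intersection of ample hypersurfaces. In $|mL|$ the gap is at least of order $m^{n-1}$. We also show that a gap of this order, with an arbitrarily large constant, occurs on a suitable blow-up of any real projective manifold of dimension $n\geq2$ with a real point. The proofs rest on a refinement of the Smith--Thom inequality by local monodromy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gap between the real and the complex topology of the members of an ample linear system. A \emph{real projective manifold} is a smooth, geometrically irreducible projective variety over $\R$. Homology has coefficients in $\F_2$ unless stated otherwise, and $b_*$ denotes its total dimension. For a variety $Z$ we write $b_*(Z)$ for $b_*(Z(\CC))$.

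\begin{defn}
The \emph{Smith--Thom deficiency} of a smooth real projective variety $Z$ is
$$\D(Z):=b_*(Z)-b_*(Z(\R)).$$
For an ample real $\Q$-divisor $L$ on a real projective manifold of dimension $n$, set
$$\delta(L):=\liminf_{m\to+\infty}\frac1{m^{n-1}}\min_Z\D(Z).$$
Here $mL$ is required to be integral, and $Z$ runs over the smooth real members of $|mL|$.
\end{defn}

The Smith--Thom inequality says that $\D(Z)\geq0$, and $Z$ is called \emph{maximal} when equality holds. Finding maximal members of a linear system is a problem that goes back to Harnack \cite{Harnack}, who solved it in $\PP^2$. For $\PP^3$ and $\PP^4$ see \cite{Viro,Demory}. For $\PP^n$ a solution was announced by Itenberg and Viro, and its asymptotic version is proved in \cite{IV}.

At the leading order there is no obstruction on any manifold with a real point. Ancona and Cao \cite[Section 4]{AC}, building on the work they cite as [ABW], identify the volume of an ample $L$ with the leading coefficient of the largest value of $b_*(Z(\R))$ in $|mL|$. The volume is also the leading coefficient of $b_*(Z)$.

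Exact maximality can fail. A product of two non-maximal curves has no maximal ample curve, as observed by Gayet and Welschinger \cite[Section 4.2]{GW}; see also \cite[Section 4]{AC}. There the hypersurface inherits its deficiency from the ambient variety. Bertrand \cite{Bertrand} found individual polytopes that are not the Newton polytope of a maximal hypersurface. Kharlamov, Orevkov and Shustin \cite{KOS} found a curve singularity with no maximal smoothing. These examples leave open whether a \emph{maximal} manifold always has a maximal hyperplane section in some projective embedding. Our main result is that it does not.

\begin{thm}\label{main}
Let $n\geq3$ and $C>0$. There is a real projective manifold $X$ of dimension $n$, with a real morphism $X\to\PP^1$ of general fibre $Y=(\PP^1)^{n-1}$, having the following properties.
\begin{enumerate}
\item $X$ is maximal and rational over $\R$.
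\item Every smooth ample real hypersurface $Z\subset X$ satisfies
$$\D(Z)\geq C\,(Z^{n-1}\cdot Y)>0.$$
In particular $\delta(L)>0$ for every ample $L$.
\item More generally, let $1\leq r\leq n-1$, and let $Z$ be the transverse zero locus of real sections of ample line bundles $L_1,\dots,L_r$. Then
$$\D(Z)\geq C\,(L_1^{n-r}\cdot L_2\cdots L_r\cdot Y)>0.$$
\end{enumerate}
\end{thm}

No assumption of large degree or of genericity is made on $Z$. The manifold $X(\CC)$ is simply connected, and $X$ carries an action of a split torus of dimension $n-1$.

\medskip

\noindent The leading coefficient studied in \cite{AC} is a birational invariant. The next coefficient behaves very differently, on every variety.

\begin{thm}\label{blowup}
Let $X$ be a real projective manifold of dimension $n\geq2$ with $X(\R)\neq\emptyset$. Let $L$ be an ample real divisor, and let $\varepsilon,C>0$. There are a composition $\pi:X'\to X$ of blow-ups along real projective spaces and an exceptional $\Q$-divisor $E$ such that $L'=\pi^*L-E$ is ample and
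$$\D(X')=\D(X),\qquad \vol(L')>\vol(L)-\varepsilon,\qquad \delta(L')>C.$$
\end{thm}

Taking $X=\PP^2$ and a large multiple of $L'$ gives a substitute for Theorem \ref{main} in dimension two.

\begin{cor}
There is a maximal real rational surface with an ample divisor $L$ such that no system $|mL|$, $m\geq1$, contains a smooth maximal curve.
\end{cor}

\noindent Both theorems come from the following inequality and its local version.

\begin{thm}\label{inequality}
Let $Z$ be a real projective manifold and $f:Z\to\PP^1$ a non-constant real morphism with smooth fibre $F$. For a real critical value $t$, let $\nu_t$ be the number of eigenvalues different from $1$ of the local monodromy at $t$ on $H_*(F;\overline{\F}_2)$, counted with multiplicity. Then
$$\D(Z)\geq\sum_t\nu_t-4\,b_*(F).$$
\end{thm}

\subsubsection*{Why multiple fibres?}
Suppose that $Z$ is a curve and that $f$ has the form $u\mapsto u^3$ near a real point. This point counts twice in the Riemann--Hurwitz formula. It creates no real topology, because $u^3$ is monotone. A curve with many such points is therefore far from maximal.

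We force the analogous behaviour on subvarieties of $X$ by giving $X\to\PP^1$ many fibres with a component of odd multiplicity greater than one. The difficulty is that an ample class may have very small degree on these components. The construction is arranged so that, for \emph{every} ample class, many of them carry a fixed share of the volume of their fibre.

Section \ref{sec deficiency} proves Theorem \ref{inequality}. Sections \ref{sec construction} and \ref{sec blowup} prove Theorems \ref{main} and \ref{blowup}.

\section{Properties of the deficiency}\label{sec deficiency}

We first recall two classical results. The first is the Borel--Swan inequality; see \cite{Swan,DK}. The version for pairs follows by collapsing the subspace.

\begin{thm}[Borel--Swan]\label{swan}
Let $(A,B)$ be a compact semialgebraic pair with a semialgebraic involution $c$. Then
$$b_*(A^c,B^c)\leq b_*(A,B)-2\operatorname{rank}\big(1+c_*:H_*(A,B)\to H_*(A,B)\big).$$
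\end{thm}

\begin{thm}[A'Campo \cite{ACampo}]\label{acampo}
Let $f$ be a proper holomorphic map from a complex manifold to a disc, with no critical value other than $0$. Assume that $f^{-1}(0)=\sum e_iE_i$ has simple normal crossings, and put $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$. The monodromy $h$ of a smooth fibre $F$ satisfies
$$\prod_q\det\big(1-Th\mid H_q(F;\Q)\big)^{(-1)^q}=\prod_i(1-T^{e_i})^{\chi(E_i^\circ)}.$$
\end{thm}

\subsection{The deficiency over a disc}
Let $W$ be a smooth real variety with a projective real morphism $f$ to a Zariski open set $U\subset\A^1$. For $S\subset U(\CC)$, write $W_S=f^{-1}(S)$ and $W_S(\R)=W_S\cap W(\R)$.

\begin{defn}
A \emph{good disc} is a closed round disc $\Delta\subset U(\CC)$, centred on the real axis, whose boundary contains no critical value of $f$. If $a$ is the left endpoint of $\Delta\cap\R$, we set
$$\D_\Delta(W):=b_*(W_\Delta,W_a)-b_*(W_\Delta(\R),W_a(\R)).$$
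\end{defn}

By Theorem \ref{swan}, this number is non-negative.

\begin{lemma}\label{additive}
If $\Delta_1,\dots,\Delta_N$ are disjoint good discs in the interior of a good disc $\Delta$, then $\D_\Delta(W)\geq\sum_j\D_{\Delta_j}(W)$.
\end{lemma}

\begin{proof}
Since local deficiencies are non-negative, we may add small good discs and assume that the $\Delta_j$ contain all real critical values in $\Delta$. Let $a_j$ be the left endpoint of $\Delta_j\cap\R$.

Surround the remaining critical values by small discs, and join all the discs to $a$ by paths that meet only at $a$. The space $W_\Delta$ retracts by deformation onto the preimage of this configuration. By excision, $H_*(W_\Delta,W_a)$ is a direct sum with one summand for each disc. Hence
$$b_*(W_\Delta,W_a)\geq\sum_jb_*(W_{\Delta_j},W_{a_j}).$$

On the real locus, $f$ is a proper submersion outside the intervals $\Delta_j\cap\R$. Filter $W_\Delta(\R)$ by the sublevel sets of $f$ at the endpoints of these intervals. The exact sequences of triples and excision give
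$$b_*(W_\Delta(\R),W_a(\R))\leq\sum_jb_*(W_{\Delta_j}(\R),W_{a_j}(\R)).$$
Subtracting proves the lemma.
\end{proof}

\begin{proposition}\label{global}
Let $f:Z\to\PP^1$ and $F$ be as in Theorem \ref{inequality}. For disjoint good discs $\Delta_1,\dots,\Delta_N$, one has
$$\D(Z)\geq\sum_j\D_{\Delta_j}(Z)-4\,b_*(F).$$
\end{proposition}

\begin{proof}
After composing $f$ with an element of $\mathrm{PSL}_2(\R)$ close to the identity, we may assume that $\infty$ is a regular value. Choose a good disc $\Delta$ whose interior contains the $\Delta_j$ and all critical values. Over the complementary disc the fibration is trivial, and the same holds for the real locus over the complementary interval. Therefore
$$b_*(Z,Z_\Delta)=b_*(F),\qquad b_*(Z(\R),Z_\Delta(\R))=b_*(Z_a(\R))\leq b_*(F).$$
The exact sequences of pairs now give
\begin{align*}
b_*(Z_\Delta,Z_a)&\leq b_*(Z)+2b_*(F),\\
b_*(Z(\R))&\leq b_*(Z_\Delta(\R),Z_a(\R))+2b_*(F).
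\end{align*}
Thus $\D(Z)\geq\D_\Delta(Z)-4b_*(F)$, and Lemma \ref{additive} applies.
\end{proof}

\subsection{The contribution of monodromy}
Complex conjugation inverts the monodromy. This relation is classical; see \cite{MP} for its use in the topology of real algebraic sets. We use it in characteristic two.

\begin{lemma}\label{monodromy}
Let $\Delta$ be a good disc. Let $\nu$ be the number of eigenvalues different from $1$, with multiplicity, of the monodromy $h$ along $\partial\Delta$ on $H_*(W_a;\overline{\F}_2)$. Then $\D_\Delta(W)\geq\nu$.
\end{lemma}

\begin{proof}
Extend scalars to $\overline{\F}_2$. Let $V$ be the sum of the generalized eigenspaces of $h$ for the eigenvalues $\lambda\neq1$, so that $\dim V=\nu$. Complex conjugation $c$ fixes $a$ and reverses $\partial\Delta$, hence $c_*hc_*=h^{-1}$. It therefore exchanges the generalized eigenspaces of $\lambda$ and $\lambda^{-1}$. In characteristic two, $\lambda\neq1$ implies $\lambda\neq\lambda^{-1}$. So $1+c_*$ has rank $\nu/2$ on $V$.

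The map $h-1$ is invertible on $V$, and its image dies in $H_*(W_\Delta)$. Hence $V$ lies in the image of the equivariant boundary map $H_*(W_\Delta,W_a)\to H_{*-1}(W_a)$. It follows that $1+c_*$ has rank at least $\nu/2$ on $H_*(W_\Delta,W_a)$. Theorem \ref{swan} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inequality}]
Choose the real coordinate on $\PP^1$ so that $\infty$ is a regular value. Apply Proposition \ref{global} and Lemma \ref{monodromy} to small discs around the real critical values.
\end{proof}

For a positive integer $e$, let $[e]_2$ be the largest power of $2$ dividing $e$.

\begin{cor}\label{snc}
Suppose that the fibre of $W$ over the centre of a good disc $\Delta$ is a simple normal crossing divisor $\sum e_iE_i$. For every odd prime $p$,
$$\D_\Delta(W)\geq(p-1)\Big|\sum_{i:\,p\mid e_i}[e_i]_2\,\chi(E_i^\circ)\Big|.$$
\end{cor}

\begin{proof}
By Lemma \ref{additive}, we may shrink $\Delta$ until it contains no critical value other than its centre. The left side of the formula in Theorem \ref{acampo} can be computed on integral cellular chains. Its reduction modulo $2$ is therefore the same alternating product taken on $H_*(F;\F_2)$.

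Let $\lambda\in\overline{\F}_2$ have multiplicative order $p$. The polynomial $1-T^e$ vanishes at $\lambda$ to order $[e]_2$ if $p\mid e$, and does not vanish there otherwise. So the multiplicity of $\lambda^{-1}$ as an eigenvalue of $h$ is at least the absolute value in the statement. There are $p-1$ such $\lambda$, and Lemma \ref{monodromy} applies.
\end{proof}

\section{Control of all ample classes}\label{sec construction}

In this section we prove Theorem \ref{main}. Put $k=n-1\geq2$ and $Y=(\PP^1)^k$. Toric varieties carry their standard real structure, and our reference for them is \cite{CLS}. We use the following form of toric resolution.

\begin{thm}[{\cite[Theorem 11.1.9]{CLS}}]\label{resolution}
Every fan can be made smooth by a sequence of star subdivisions in such a way that all its smooth cones are retained.
\end{thm}

Let $\mathbf A=(A^1,\dots,A^r)$ be polytopes parallel to a $d$-dimensional space with a lattice. Write $V$ for the mixed volume, with the lattice of covolume one, and set
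$$\e(\mathbf A):=d!\sum_{\substack{a_1+\dots+a_r=d\\ a_j\geq1}}V(A^1[a_1],\dots,A^r[a_r]).$$
Here $A[a]$ means that $A$ is repeated $a$ times. The sum is zero if $d<r$.

\begin{thm}[Khovanskii \cite{Khovanskii}]\label{khovanskii}
In a $d$-dimensional torus, the common zero set of general Laurent polynomials with Newton polytopes $\mathbf A$ has Euler characteristic $(-1)^{d-r}\e(\mathbf A)$.
\end{thm}

\subsection{Local models}
The fan of $Y$ consists of the coordinate orthants of $\R^k$ and their faces. We denote its cones by $\sigma$, and regard them as lying in $\R^k\times\{0\}\subset\R^{k+1}$.

Let $p$ be an odd prime, and let $q\in\Z^k$ have all coordinates prime to $p$. Put $v_0=(q,p)$. The cones $\sigma$ and $\sigma+\R_+v_0$ form a fan $\Sigma_0$ supported on the upper half-space. Its toric variety is a quotient $(Y\times\A^1)/\mu_p$. Quotients of this kind are the standard source of multiple fibres; compare \cite{MoriProkhorov}. By the assumption on $q$, all non-maximal cones of $\Sigma_0$ are smooth.

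\begin{defn}
A \emph{model of index $p$} is the toric variety $\Y$ of a smooth fan $\Sigma$ that is obtained from such a $\Sigma_0$ by star subdivisions and contains all non-maximal cones of $\Sigma_0$.
\end{defn}

Models exist by Theorem \ref{resolution}. The last coordinate defines a projective morphism $\Y\to\A^1$, which is the product with $Y$ over $\A^1\setminus\{0\}$. Let $v_i=(q_i,e_i)$ be the primitive generators of the rays of $\Sigma$ with $e_i>0$. The central fibre is $\sum e_iD_i$, where $D_i$ is the divisor of $v_i$ and $e_0=p$.

A relatively ample line bundle on $\Y$ corresponds to a lattice polyhedron with normal fan $\Sigma$. It has the form
$$\widetilde P=\{(u,s):u\in P,\ s\geq\psi(u)\}.$$
Here $P$ is the box associated with the restriction of the bundle to $Y$, and $\psi$ is convex and piecewise affine.

Let $P_\sigma$ be the face of $P$ dual to $\sigma$. If $\sigma+\R_+v_i\in\Sigma$, the dual face of $\widetilde P$ projects isomorphically onto a polytope $P_{\sigma,i}\subset P_\sigma$. These polytopes have two properties.
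\begin{enumerate}
\item[(a)] For fixed $\sigma$, the $P_{\sigma,i}$ are the maximal cells of a subdivision of $P_\sigma$.
\item[(b)] The lattice of the face of $\widetilde P$ projects onto a sublattice of index $e_i$ in the lattice of $P_\sigma$.
\end{enumerate}
Indeed, the cells are the domains of linearity of $\psi$ on $P_\sigma$. The sublattice is given by $\langle u,q_i\rangle\equiv0\pmod{e_i}$. Its index is $e_i$ because, $\Sigma$ being smooth, $v_i$ is primitive modulo the span of $\sigma$.

We call $Q:=P_{\{0\},0}$ the \emph{central cell}. If $\dim\sigma=k-1$, then $\sigma+\R_+v_0$ belongs to $\Sigma$. Together with (b), this gives the key property:
\begin{equation}\label{edges}
\text{$Q$ meets every edge of $P$ in a segment of length at least $p$.}
\end{equation}

Finally, each model has a relatively ample line bundle whose box is a cube. To see this, start from a polyhedron over a cube with normal fan $\Sigma_0$. Each star subdivision is realized by a small rational truncation, which does not change the box. Then clear denominators.

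\subsection{The central cell is large}

\begin{proposition}\label{large}
There are three models $\Y^1,\Y^2,\Y^3$ and a number $\theta\in(0,1)$ with the following property. Given at most $k$ boxes, one of the three models is such that, for each given box $P$ and each relatively ample line bundle with box $P$, the central cell contains a translate of $\theta P$.
\end{proposition}

\begin{proof}
Translate the box so that $P=\prod_j[-a_j,a_j]$. For $w\in\R^k\setminus\{0\}$, put
$$\|w\|=\sum_j|w_j|a_j,\qquad \theta_w=1-\frac{2\min_j|w_j|a_j}{\|w\|}.$$
Let $i$ realize the minimum. Consider an edge of $P$ in the $i$th direction on which $u_jw_j=-|w_j|a_j$ for all $j\neq i$. By \eqref{edges} it contains a point of $Q$, so
$$\min_{u\in Q}\langle u,w\rangle\leq-\|w\|+2|w_i|a_i=-\theta_w\|w\|.$$
The minimum of $\langle u,w\rangle$ on $\theta P$ is $-\theta\|w\|$. Hence $\theta P\subset Q$ as soon as $\theta\leq\theta_w$ for every inner facet normal $w$ of $Q$.

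If $k\geq3$, then $\theta_w\geq1-2/k\geq1/3$ for all $w$. So any three models will do, with $\theta=1/3$.

Now let $k=2$. The facet normals of $Q$ are the rays of the star of $v_0$. This is a fan in the lattice
$$\Lambda=\Z^3/\Z v_0\cong\Z^2+\Z\,q/p,$$
where the isomorphism sends $(x,e)$ to $x-eq/p$. Normals on the coordinate axes have $\theta_w=1$. Let $S(\Y)$ be the finite set of slopes $|w_2/w_1|$ of the other normals. It depends only on the model.

We claim that, for any finite set $S$ of positive rationals, some model has $S(\Y)\cap S=\emptyset$. Take $p$ large and $q=(1,b)$, where $b\not\equiv0$ and $bx\not\equiv\pm y\pmod p$ for each $y/x\in S$ written in lowest terms. Then the vectors $(\pm x,\pm y)$ are primitive in $\Lambda$. Each is a sum of two non-zero lattice vectors in its quadrant. So no element of the Hilbert basis of a quadrant in $\Lambda$ has slope in $S$.

Insert the rays of these four Hilbert bases into the star of $v_0$, one at a time. To insert $w$, lift it to $\Z^3$ and add a large multiple of $v_0$. The result lies in the interior of a maximal cone containing $v_0$, and we perform the star subdivision there. Consecutive elements of the Hilbert basis of a plane cone form a lattice basis. At the end, all cones containing $v_0$ are therefore smooth. Theorem \ref{resolution} yields a model without changing them, which proves the claim.

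By the claim, we can choose three models with pairwise disjoint sets of slopes. Let $2\eta>0$ be the least value of $|\log(s/s')|$ for slopes $s,s'$ of different models. For a rectangle $P$, at most one of the models has a slope $s$ with $|\log(sa_2/a_1)|<\eta$. For the other two, every normal $w$ of slope $s$ satisfies
$$\theta_w=\frac{|a_1-sa_2|}{a_1+sa_2}\geq\tanh(\eta/2).$$
Two rectangles exclude at most two models, so $\theta=\tanh(\eta/2)$ works.
\end{proof}

\subsection{The deficiency near a model}
Let $\bP=(P^1,\dots,P^r)$ be boxes, with $1\leq r\leq k$. Let $l_{ij}$ be the length of the $i$th side of $P^j$. Expanding the mixed volumes gives
$$\e(\bP)=\sum_{\alpha}\ \prod_{j=1}^r|\alpha^{-1}(j)|!\ \prod_{i}l_{i,\alpha(i)},$$
where $\alpha$ runs over the surjections $\{1,\dots,k\}\to\{1,\dots,r\}$. For a tuple of faces $\bP_\sigma$ the same formula holds, with $\alpha$ defined on the directions of the face.

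Assume that all $l_{ij}\geq\ell\geq1$. If $\sigma\neq\{0\}$, extending $\alpha$ by the value $1$ multiplies its term by at least $\ell$. There are $3^k$ cones $\sigma$, so
\begin{equation}\label{faces}
\sum_{\sigma\neq\{0\}}\e(\bP_\sigma)\leq\frac{3^k}{\ell}\,\e(\bP).
\end{equation}

\begin{proposition}\label{local}
Let $L_1,\dots,L_r$ be relatively ample line bundles on a model $\Y$, with boxes $\bP$ as above. Assume that for each $j$ the central cell of $L_j$ contains a translate of $\theta P^j$, and that $\ell\geq2(3/\theta)^k$. Let $Z$ be the transverse zero locus of real sections of the $L_j$ over a Zariski neighbourhood of $0\in\A^1$. Then every good disc $\Delta$ centred at $0$ satisfies
$$\D_\Delta(Z)\geq\frac{\theta^k}{3}\,\e(\bP).$$
\end{proposition}

\begin{proof}
We first reduce to general sections. The monomials in the bounded faces of $\widetilde P^j$ generate $L_j$. Add to the $j$th section a small general real combination of them. The original sections are transverse to zero on the compact set $\Y_\Delta$ and on each fibre over $\partial\Delta$. By Ehresmann's theorem, the perturbation preserves the diffeomorphism types of the two pairs defining $\D_\Delta(Z)$, and $\Delta$ remains good.

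By Bertini's theorem, $Z$ is now transverse to all torus orbits. Its central fibre is thus the simple normal crossing divisor $\sum e_i(Z\cap D_i)$. The equations of $Z$ on each orbit in the central fibre are general Laurent polynomials.

The set $D_i^\circ$ is the union of the orbits of the cones $\sigma+\R_+v_i\in\Sigma$. Theorem \ref{khovanskii} and property (b) give
$$\chi(Z\cap D_i^\circ)=\frac1{e_i}\sum_\sigma(-1)^{k-\dim\sigma-r}\,\e(\bP_{\sigma,i}).$$
Apply property (a) to positive combinations of the $L_j$ and polarize the resulting identity of volumes. This gives $\sum_i\e(\bP_{\sigma,i})=\e(\bP_\sigma)$.

Let $p$ be the index of $\Y$, and consider the sum in Corollary \ref{snc}. The terms with $\sigma=\{0\}$ all have the same sign, and we keep only the one with $i=0$. For the terms with $\sigma\neq\{0\}$, note that $[e_i]_2/e_i\leq1/p$ when $p\mid e_i$. We obtain
$$\D_\Delta(Z)\geq\frac{p-1}{p}\Big(\e(\bP_{\{0\},0})-\sum_{\sigma\neq\{0\}}\e(\bP_\sigma)\Big).$$
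By monotonicity of mixed volumes, $\e(\bP_{\{0\},0})\geq\theta^k\e(\bP)$. By \eqref{faces}, the subtracted sum is at most $\frac12\theta^k\e(\bP)$. Since $p\geq3$, the result follows.
\end{proof}

\subsection{The global construction}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Y^1,\Y^2,\Y^3$ and $\theta$ from Proposition \ref{large}. Choose a prime $\ell\geq2(3/\theta)^k$, a model $\Y^4$ of index $\ell$, and an integer $R$ with
$$R\,\theta^k/3\geq C+12.$$
Choose distinct real numbers $t_1,\dots,t_{3R+1}$. Assign each of $\Y^1,\Y^2,\Y^3$ to $R$ of them, and assign $\Y^4$ to the last one.

Over $\PP^1\setminus\{t_1,\dots,t_{3R+1}\}$, take the product with $Y$. Over $U_j=\A^1\setminus\{t_i:i\neq j\}$, take the model assigned to $t_j$, in the coordinate $t-t_j$. These families agree on the overlaps. They glue to a smooth real variety $X$, proper over $\PP^1$.

After taking powers, the four models have relatively ample line bundles with the same cube as box. These bundles glue as well, so $X$ is projective. It is birational over $\R$ to $Y\times\PP^1$, hence rational.

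\smallskip\noindent\emph{The variety $X$ is maximal.}
The split torus of $Y$ acts on $X$. It fixes an orbit of a model pointwise exactly when the cone of that orbit spans a space containing $\R^k\times\{0\}$. Its fixed locus therefore consists of $2^k$ real sections of $X\to\PP^1$ and finitely many real points. A general one-parameter subgroup has the same fixed locus.

By the theorem of Bia{\l}ynicki-Birula, which holds over $\R$ \cite[Section 3]{Brosnan}, $X$ has a filtration by closed real subvarieties whose successive differences are affine space bundles over the fixed components. Refine it using $\PP^1=\A^1\sqcup\{\infty\}$. The complex and real loci of each stratum then have the Borel--Moore homology of a Euclidean space. Their fundamental classes modulo $2$ extend to the Zariski closure of the stratum \cite{BH}, so all connecting maps of the filtration vanish. Thus $b_*(X)$ and $b_*(X(\R))$ both equal the number of strata. This proves (1).

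\smallskip\noindent\emph{Complete intersections in $X$ are not maximal.}
Let $Z$ be as in (3). By ampleness it is connected and meets every fibre. Let $\bP$ be the boxes of the restrictions $L_i|_Y$. Up to translation, they do not depend on the fibre.

The restriction of $L_i$ over $U_j$ extends to the corresponding model, where it is isomorphic to a toric line bundle. This bundle is positive on all complete invariant curves, since those lie in the central fibre. It is therefore relatively ample, with box $P^i$. Applying \eqref{edges} to $\Y^4$ shows that all sides of all the boxes have length at least $\ell$.

Let $F$ be a smooth fibre of $Z\to\PP^1$. It is a smooth complete intersection of ample divisors in $Y$, and so is diffeomorphic to a general one. By Theorem \ref{khovanskii} and \eqref{faces}, $|\chi(F)|\leq\frac32\e(\bP)$. By the Lefschetz theorem and Poincar\'e duality, the Betti numbers of $F$ outside the middle degree sum to at most $b_*(Y)=2^k$. Since $\e(\bP)\geq\ell\geq2^{k+1}$, we get
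$$b_*(F)\leq|\chi(F)|+2^{k+1}\leq3\,\e(\bP).$$

Proposition \ref{large} selects one of the first three models for the boxes $\bP$. Proposition \ref{local} then applies to small good discs around the $R$ points assigned to that model. By Proposition \ref{global},
$$\D(Z)\geq R\,\frac{\theta^k}3\,\e(\bP)-12\,\e(\bP)\geq C\,\e(\bP).$$
The intersection number $L_1^{n-r}\cdot L_2\cdots L_r\cdot Y$ is one of the non-negative terms defining $\e(\bP)$. This proves (3), and (2) is the case $r=1$.
\end{proof}

\section{The $\delta$-invariant and blow-ups}\label{sec blowup}

On an arbitrary variety, we create components of multiplicity three by blowing up. Blowing up a grid of $N^n$ points with size of order $1/N$ costs a bounded amount of volume. It contributes a term of order $N$ to $\delta$.

We use the blow-up formula for homology modulo $2$, which holds for both real and complex loci. For a smooth real centre $B\subset Z$ of codimension $c$, it gives
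\begin{equation}\label{formula}
\D(\mathrm{Bl}_BZ)=\D(Z)+(c-1)\D(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{blowup}]
Choose $h$ such that $H=hL$ is very ample, and choose general real sections $x_0,\dots,x_n$ of $H$. They define a finite morphism $\phi:X\to\PP^n$. The pencil $[x_0:x_n]$ has a smooth base locus of codimension two.

Since $X(\R)$ is Zariski dense, $\phi$ is \'etale at some real point with $x_0\neq0$. Hence an open box $I_1\times\dots\times I_n\subset\R^n$ lifts diffeomorphically to $X(\R)$. Choose $N$ points in each $I_i$, those in $I_n$ corresponding to smooth members of the pencil. Let $g_i(x_0,x_i)$ be the binary form of degree $N$ vanishing at the points chosen in $I_i$. Let $\Gamma\subset X(\R)$ be the lift of the resulting grid, so that $|\Gamma|=N^n$.

\smallskip\noindent\emph{The blow-up.}
At $\gamma\in\Gamma$, translates $y_i$ of the functions $x_i/x_0$ are local coordinates. The member of the pencil through $\gamma$ is $\{y_n=0\}$. Blow up $\gamma$. Then, twice in succession, blow up the intersection of the latest exceptional divisor with the strict transform of $\{y_n=0\}$. These two centres are real projective spaces of dimension $n-2$. Doing this at all points of $\Gamma$ defines $\pi:X'\to X$, and $\D(X')=\D(X)$ by \eqref{formula}.

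In the coordinates $y_i$ the modification is toric. Its exceptional divisors $D_{\gamma,j}$ correspond to the rays $(1,\dots,1,j)$, for $j=1,2,3$. The function $y_n$ vanishes to order $j$ along $D_{\gamma,j}$. Put
$$G=\sum_\gamma(D_{\gamma,1}+2D_{\gamma,2}+3D_{\gamma,3}),\qquad G_3=\sum_\gamma D_{\gamma,3}.$$
The function $\min(3u_1,\dots,3u_{n-1},u_n)$ is linear on each cone of the local fan. So the ideal $J=(y_1^3,\dots,y_{n-1}^3,y_n)$ pulls back to $\mathcal O(-G)$ over a neighbourhood of $\gamma$.

The ideal $J$ has multiplicity $3^{n-1}$. The map to $\PP^{n-1}$ defined by its generators is constant on $D_{\gamma,1}$ and on $D_{\gamma,2}$. Consequently
$$(-G)^n=-3^{n-1}N^n,\qquad (-G)^{n-1}\cdot G_3=3^{n-2}N^n.$$

\smallskip\noindent\emph{The polarization.}
The sections
$$g_1^3,\ \dots,\ g_{n-1}^3,\quad g_nx_0^{2N},\quad g_nx_n^{2N}$$
of $3NH$ have finitely many common zeros, and they generate $J$ at each point of $\Gamma$. Hence $3N\pi^*H-G$ has a finite base locus and is nef. For rational $0<\tau\leq1/h$, the divisor $L_\tau=\pi^*L-\frac{\tau}{3N}G$ is therefore nef. It satisfies
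$$L_\tau^n=L^n-\frac{\tau^n}3,\qquad L_\tau^{n-1}\cdot G_3=\frac{\tau^{n-1}N}3.$$
Fix $\tau$ with $\tau^n/3<\varepsilon$, and then fix $N$ with $\frac23\tau^{n-1}N>C+4hL^n$.

There is an ample $\Q$-divisor $A$ that differs from $\pi^*L$ by an exceptional divisor. For small rational $\eta>0$, the divisor $L'=(1-\eta)L_\tau+\eta A$ is ample, and
\begin{equation}\label{choice}
\vol(L')>\vol(L)-\varepsilon,\qquad 2\,L'^{\,n-1}\cdot G_3-4hL^n>C.
\end{equation}
Since exceptional divisors map to points, we also have $L'^{\,n-1}\cdot\pi^*H=hL^n$.

\smallskip\noindent\emph{The deficiency.}
Let $m$ be large with $mL'$ integral, and let $Z\in|mL'|$ be smooth and real. A small real perturbation does not change $\D(Z)$, so we may take $Z$ general. Let $B$ be its intersection with the base locus of the pencil, which is empty if $n=2$. The pencil defines a morphism $\widetilde Z=\mathrm{Bl}_BZ\to\PP^1$. Let $F$ be a smooth fibre.

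On a smooth subvariety $V\subset X'$ of dimension $d\geq1$, a smooth member of $|mL'|_V|$ has Euler characteristic $(-1)^{d-1}(L'^{\,d}\cdot V)m^d+O(m^{d-1})$, by adjunction. By the Lefschetz theorem, its total Betti number equals the absolute value of this number up to $O(1)$. Thus
\begin{align*}
b_*(B)&=O(m^{n-2}),\\
b_*(F)&=hL^n\,m^{n-1}+O(m^{n-2}),\\
\chi(Z\cap D_{\gamma,3}^\circ)&=(-1)^n(L'^{\,n-1}\cdot D_{\gamma,3})\,m^{n-1}+O(m^{n-2}).
\end{align*}

Over each root of $g_n$, the fibre of $\widetilde Z$ has simple normal crossings. Its components of multiplicity divisible by three are the $Z\cap D_{\gamma,3}$ lying over that root. Apply Corollary \ref{snc} with $p=3$ at these roots, then Proposition \ref{global} and \eqref{formula}. We obtain
$$\D(Z)\geq\big(2\,L'^{\,n-1}\cdot G_3-4hL^n\big)m^{n-1}+O(m^{n-2}),$$
where the error term does not depend on $Z$. By \eqref{choice}, $\delta(L')>C$.
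\end{proof}

\begin{remark}
Our bounds do not determine $\delta$, and we have not optimized the constants. They also leave the toric case open. A toric morphism to $\PP^1$ has at most two non-reduced fibres, whereas the proof of Theorem \ref{main} needs many. Is $\delta(L)=0$ for every ample $L$ on a smooth projective toric variety with its standard real structure?
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACampo} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{AC} M. Ancona and J. Cao, \emph{Invariants of big classes from asymptotic total Betti numbers}, arXiv preprint, October 2026.

\bibitem{Bertrand} B. Bertrand, \emph{Asymptotically maximal families of hypersurfaces in toric varieties}, Geom. Dedicata 118 (2006), 49--70.

\bibitem{BH} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.

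\bibitem{Brosnan} P. Brosnan, \emph{On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}, Invent. Math. 161 (2005), 91--111.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{DK} A. Degtyarev and V. Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys 55 (2000), 735--814.

\bibitem{Demory} A. Demory, \emph{Four families of maximal real algebraic hypersurfaces in $\mathbb{RP}^4$}, arXiv:2310.18086.

\bibitem{GW} D. Gayet and J.-Y. Welschinger, \emph{Exponential rarefaction of real curves with many components}, Publ. Math. IH\'ES 113 (2011), 69--96.

\bibitem{Harnack} A. Harnack, \emph{Ueber die Vieltheiligkeit der ebenen algebraischen Curven}, Math. Ann. 10 (1876), 189--198.

\bibitem{IV} I. Itenberg and O. Viro, \emph{Asymptotically maximal real algebraic hypersurfaces of projective space}, Proceedings of G\"okova Geometry-Topology Conference 2006, 91--105.

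\bibitem{KOS} V. Kharlamov, S. Orevkov and E. Shustin, \emph{Singularity which has no $M$-smoothing}, in The Arnoldfest, Fields Inst. Commun. 24, Amer. Math. Soc., 1999.

\bibitem{Khovanskii} A. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem{MP} C. McCrory and A. Parusi\'nski, \emph{Complex monodromy and the topology of real algebraic sets}, Compositio Math. 106 (1997), 211--233.

\bibitem{MoriProkhorov} S. Mori and Yu. Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. 264 (2009), 131--145.

\bibitem{Swan} R. Swan, \emph{A new method in fixed point theory}, Comment. Math. Helv. 34 (1960), 1--16.

\bibitem{Viro} O. Viro, \emph{Construction of $M$-surfaces}, Funct. Anal. Appl. 13 (1979), 212--213.

\end{thebibliography}

\end{document}
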